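\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\title[A covariance identity and the gamma and Kummer distributions]{A covariance identity in characterizations\\ of the gamma and Kummer distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be independent, positive and non-degenerate. Piliszek and Weso\l owski proved, with no assumptions on densities or moments, that independence of $U=Y/(1+X)$ and $V=X(1+U)$ forces $X$ to be Kummer and $Y$ to be gamma. Their argument passes through two regression theorems, a recurrence for confluent hypergeometric functions and a singular differential equation.

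We give a short direct proof. Computing $\Cov(Y,V)$ in two ways shows that $Y$ and $V$ have the same ratio of variance to mean. A change of measure turns this identity into formulas for the moments of $Y$ and $V$, and the law of $X$ is then read off from the joint law of $(X,U)$. We also give elementary proofs of the regression version of the theorem and of the corresponding results for the Koudou and Vallois property.
\end{abstract}

\maketitle

\section{Introduction}

Lukacs \cite{L55} showed in 1955 that the gamma laws are the only non-degenerate laws of independent positive $X$ and $Y$ for which $X+Y$ and $X/Y$ are independent. This note concerns two later results of that type. They involve the gamma distribution $\mathcal G(b,c)$, $b,c>0$, and the Kummer distribution $\mathcal K(a,b,c)$, $a,c>0$, $b\in\R$, whose densities on $(0,\infty)$ are proportional, respectively, to
$$
y^{b-1}e^{-cy}\qquad\mbox{and}\qquad \frac{x^{a-1}e^{-cx}}{(1+x)^{a+b}}.
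$$
Let $X$ and $Y$ be independent, with $Y\sim\mathcal G(b,c)$.
\begin{itemize}
\item Hamza and Vallois \cite{HV16}: $X\sim\mathcal K(a,b-a,c)$ implies independence of
\begin{equation}\label{HV}
U=\frac{Y}{1+X}\qquad\mbox{and}\qquad V=X(1+U).
\end{equation}
\item Koudou and Vallois \cite{KV12}: $X\sim\mathcal K(a,b,c)$ implies independence of
\begin{equation}\label{KV}
U=\frac{1+(X+Y)^{-1}}{1+X^{-1}}\qquad\mbox{and}\qquad V=X+Y.
\end{equation}
\end{itemize}

The converses were first obtained under regularity conditions on densities, in \cite{PW16} for \eqref{HV} and in \cite{KV11,KV12} for \eqref{KV}. A regression version for \eqref{KV}, requiring $\E X^{-1}<\infty$, was given in \cite{Wes15}. Piliszek and Weso\l owski \cite{PW18} then removed all the extra conditions in both settings. Their main result is the converse for \eqref{HV}, which is Th.~\ref{main} below. They reduce it, by two changes of measure, to a regression problem. There the numbers $\E(1+X)^{-k}$ satisfy a three-term recurrence, which is solved by a confluent hypergeometric function. To exclude other solutions they study a differential equation for the generating function near its two singular points.

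We are not aware of another proof in this generality. Koudou and Weso\l owski \cite{KW25} treat a family of maps containing \eqref{HV}, but refer to \cite{PW18} for this member of the family. The approach of Gyotoku \cite{G26} to such maps, through web geometry, assumes positive continuous densities.

Our proof of Th.~\ref{main} rests on the identity
$$
\frac{\Var Y}{\E Y}=\frac{\Var V}{\E V},
$$
which takes two lines to derive. One can change the measure so as to size-bias either of $Y$ and $V$ without affecting the other. Hence the ratio is invariant under repeated size-biasing, and both variables are gamma. Once the laws of \emph{both} $Y$ and $V$ are known, no equation remains to be solved for $X$. The only analytic fact used is that a gamma law is determined by its moments.

Several ingredients come from earlier work. Changing the measure to make moments finite is the technique of \cite{PW18}, and Findeisen \cite{F78} had used such a device to prove the Lukacs theorem by moments. The factorization \eqref{weight} below underlies a transform identity of Koudou, quoted in \cite[Sec.~2.1]{PW18}, and its extension in \cite{KW25}. That the quotients of consecutive moments of $Y$ form an arithmetic progression is also the first step in \cite{PW18}. The plan of identifying $Y$ and $V$ by separation of variables and then comparing densities was used for a related beta model by Ko\l odziejek, Letac, Piccioni and Weso\l owski \cite[Th.~3.2]{KLPW25}. Our last step is the usual compatibility argument for conditional distributions, see \cite{ACS01}. What we add is the covariance identity and the resulting short route through these ideas.

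Section \ref{secHV} deals with \eqref{HV}. The proof of the main theorem is complete in Section \ref{secmain}. The regression version is no longer needed for it and comes afterwards, under weaker moment assumptions than in \cite{PW18}. Section \ref{secKV} deals with \eqref{KV}. No result from the papers cited above is used in the proofs. Statements of \cite{PW18} are numbered as in its preprint of February 2017.

\section{Characterizations in the Hamza and Vallois setting}\label{secHV}

In this section $X$ and $Y$ are positive and $U$, $V$ are given by \eqref{HV}. Put $W=XU$. Then
\begin{equation}\label{sym}
V=X+W,\qquad Y=U+W,\qquad W=Y\,\frac{X}{1+X}=V\,\frac{U}{1+U}.
\end{equation}
In particular, $X+Y=U+V$.

We repeatedly use the following consequence of Fubini's theorem. If $X$ and $Y$ are independent, then they remain so under a probability with density proportional to $f(X)g(Y)$, and the new law of $Y$ is proportional to $g(y)\P_Y(dy)$.

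\subsection{Independence of $U$ and $V$}\label{secmain}

\begin{lemma}\label{cov}
Let $X$ and $Y$ be independent, and let $\E Y^2$ and $\E V^2$ be finite. Suppose that $U$ and $V$ are independent, or only that $\E(V|U)$ and $\E(V^2|U)$ are constant. Then
$$
\frac{\Var Y}{\E Y}=\frac{\Var V}{\E V}.
$$
\end{lemma}

\begin{proof}
All variables in \eqref{sym} are square integrable, and $\Cov(Y,X)=\Cov(V,U)=0$. Therefore
\begin{align*}
\Cov(Y,V)&=\Cov\left(Y,\,Y\tfrac{X}{1+X}\right)=\E\left(\tfrac{X}{1+X}\right)\Var Y=\E W\;\frac{\Var Y}{\E Y},\\
\Cov(V,Y)&=\Cov\left(V,\,V\tfrac{U}{1+U}\right)=\E\left(\tfrac{U}{1+U}\right)\Var V=\E W\;\frac{\Var V}{\E V}.
\end{align*}
Since $\E W>0$, the claim follows.
\end{proof}

\begin{theorem}[{\cite[Th.~2.5]{PW18}}]\label{main}
Let $X$ and $Y$ be independent, positive and non-degenerate. If $U$ and $V$ given by \eqref{HV} are independent, then $X\sim\mathcal K(a,b-a,c)$ and $Y\sim\mathcal G(b,c)$ for some $a,b,c>0$.
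\end{theorem}

\begin{proof}
For integers $i,j\ge0$ let $\P_{ij}$ be the probability whose density with respect to $\P$ is proportional to the bounded positive variable
\begin{equation}\label{weight}
X^iU^je^{-X-Y}=\frac{X^ie^{-X}}{(1+X)^j}\cdot Y^je^{-Y}=\frac{U^je^{-U}}{(1+U)^i}\cdot V^ie^{-V}.
\end{equation}
By these two factorizations, both $(X,Y)$ and $(U,V)$ are independent pairs under $\P_{ij}$. The laws of $Y$ and $V$ under $\P_{ij}$ are proportional to $y^je^{-y}\P_Y(dy)$ and $v^ie^{-v}\P_V(dv)$, so they have all moments. With $m_j=\E\,Y^je^{-Y}$ and $n_i=\E\,V^ie^{-V}$, Lemma \ref{cov} applied under $\P_{ij}$ reads
$$
\frac{m_{j+2}}{m_{j+1}}-\frac{m_{j+1}}{m_j}=\frac{n_{i+2}}{n_{i+1}}-\frac{n_{i+1}}{n_i},\qquad i,j\ge0.
$$
Thus both sides equal a constant $\theta$, and $\theta>0$ because $Y$ is non-degenerate. Hence $m_{j+1}/m_j=\theta(b+j)$ for some $b>0$, that is,
$$
m_j/m_0=\theta^j\,b(b+1)\cdots(b+j-1).
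$$
These are the moments of $\mathcal G(b,1/\theta)$, which is determined by its moments. So $e^{-y}\P_Y(dy)/m_0$ is this gamma law, and $\P_Y(dy)\propto y^{b-1}e^{-cy}dy$ with $c=1/\theta-1$. As $\P_Y$ is finite, $c>0$. The same argument applies to $(n_i)$, with the same $\theta$. We have shown that
$$
Y\sim\mathcal G(b,c)\qquad\mbox{and}\qquad V\sim\mathcal G(a,c)\qquad\mbox{for some }a,b,c>0.
$$

Consequently, $U=Y/(1+X)$ given $X=x$ has law $\mathcal G(b,c(1+x))$, and $X=V/(1+U)$ given $U=u$ has law $\mathcal G(a,c(1+u))$. This gives two expressions for the joint law of $(X,U)$:
$$
(1+x)^b\,u^{b-1}e^{-cu-cxu}\;\P_X(dx)\,du\;\propto\;(1+u)^a\,x^{a-1}e^{-cx-cxu}\;dx\,\P_U(du).
$$
Cancel $e^{-cxu}$ and integrate over $u\in[1,2]$. The result is $(1+x)^b\,\P_X(dx)\propto x^{a-1}e^{-cx}dx$, which says that $X\sim\mathcal K(a,b-a,c)$.
\end{proof}

\subsection{Regressions of $V$ on $U$}

The same lemma proves the regression theorems of \cite{PW18}. Conditional expectations of positive variables are understood to take values in $[0,\infty]$.

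\begin{theorem}\label{regHV}
Let $X$ and $Y$ be independent, positive and non-degenerate, and let $r\in\R$ be such that $\E X^{r-1}<\infty$. Suppose that $U$ and $V$ given by \eqref{HV} satisfy
\begin{equation}\label{rHV}
\E(V^s|U)=\alpha_s\,\E(V^{s-1}|U),\qquad s=r,\,r+1,
\end{equation}
with real constants $\alpha_r$, $\alpha_{r+1}$. Then $0<\alpha_r<\alpha_{r+1}$, and $X\sim\mathcal K(a,b-a,c)$, $Y\sim\mathcal G(b,c)$ for some $b>0$, where
$$
c=\frac1{\alpha_{r+1}-\alpha_r}\qquad\mbox{and}\qquad a=c\,\alpha_{r+1}-r>0.
$$
\end{theorem}

\begin{proof}
Since $V^{r-1}=X^{r-1}(1+U)^{r-1}$, condition \eqref{rHV} gives $\alpha_r>0$ and
\begin{equation}\label{rHV2}
\E(X^{r-1}V|U)=\alpha_r\,\E(X^{r-1}|U),\qquad \E(X^{r-1}V^2|U)=\alpha_r\alpha_{r+1}\,\E(X^{r-1}|U).
\end{equation}
All moments of $Y$ are finite, by induction. Indeed, $XU\le V$ and $U\le Y$, so for $j\ge0$
$$
\E\tfrac{X^r}{(1+X)^{j+1}}\;\E Y^{j+1}=\E X^rU^{j+1}\le\E X^{r-1}VU^j=\alpha_r\,\E X^{r-1}U^j\le\alpha_r\,\E X^{r-1}\,\E Y^j.
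$$

Consider the probability with density proportional to $X^{r-1}U^j$. Under it $X$ and $Y$ are independent, and the law of $Y$ is proportional to $y^j\P_Y(dy)$. By \eqref{rHV2}, the first two conditional moments of $V$ given $U$ are $\alpha_r$ and $\alpha_r\alpha_{r+1}$. Lemma \ref{cov} yields
$$
\frac{\E Y^{j+2}}{\E Y^{j+1}}-\frac{\E Y^{j+1}}{\E Y^j}=\alpha_{r+1}-\alpha_r,\qquad j\ge0.
$$
As in the proof of Th.~\ref{main}, this constant is positive and $Y\sim\mathcal G(b,c)$ for some $b>0$.

The law of $(X,U)$ is now proportional to $(1+x)^bu^{b-1}e^{-cu-cxu}\,\P_X(dx)\,du$. The function
$$
\Lambda(u)=\int x^{r-1}(1+x)^be^{-cux}\,\P_X(dx)
$$
is finite and smooth for $u>0$. The first equation in \eqref{rHV2} says that $(1+u)\Lambda'(u)=-c\alpha_r\Lambda(u)$ for almost all $u>0$, and hence for all. Therefore
$$
\Lambda(u)\propto(1+u)^{-c\alpha_r}\propto\int_0^\infty x^{c\alpha_r-1}e^{-cx}e^{-cux}\,dx.
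$$
By uniqueness of Laplace transforms, $\P_X(dx)\propto x^{c\alpha_r-r}(1+x)^{-b}e^{-cx}dx$. Finally $c\alpha_r-r=a-1$, and $a>0$ because $\P_X$ is finite.
\end{proof}

\begin{remark}
Each of the three sets of moment conditions in \cite[Th.~2.2]{PW18} implies $\E X^{r-1}<\infty$, so that theorem is contained in Th.~\ref{regHV}. The case $r=0$ contains \cite[Th.~2.1]{PW18}.
\end{remark}

\section{Characterizations in the Koudou and Vallois setting}\label{secKV}

From now on $U$ and $V$ are given by \eqref{KV}. Then $0<U<1$ and
\begin{equation}\label{two}
(1-U)V=\frac{Y}{1+X},\qquad (U^{-1}-1)(1+V)=\frac YX.
\end{equation}

\subsection{Regressions of $U$ on $V$}

The proof below combines the change of measure from \cite{PW18} with a shortened form of the argument in \cite{Wes15}. The equation for the Laplace transform of $Y$ is the one found in \cite{Wes15}, and we obtain it by computing one expectation in two ways. For $X$, a first order equation for the density replaces the confluent hypergeometric equation used there.

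\begin{theorem}\label{regKV}
Let $X$ and $Y$ be independent, positive and non-degenerate. Let $r\in\R$, with $\E X^{r-1}<\infty$ if $r<1$. Suppose that $U$ and $V$ given by \eqref{KV} satisfy
\begin{equation}\label{rKV}
\E(U^s|V)=\alpha_s\,\E(U^{s-1}|V),\qquad s=r,\,r+1,
\end{equation}
with real constants $\alpha_r$, $\alpha_{r+1}$. Then $0<\alpha_r<\alpha_{r+1}<1$, and $X\sim\mathcal K(a,b,c)$, $Y\sim\mathcal G(b,c)$ for some $c>0$, where
$$
a=\frac{\alpha_{r+1}(1-\alpha_r)}{\alpha_{r+1}-\alpha_r}-r>0\qquad\mbox{and}\qquad b=\frac{(1-\alpha_r)(1-\alpha_{r+1})}{\alpha_{r+1}-\alpha_r}.
$$
\end{theorem}

\begin{proof}
Put $R=X/(1+X)=UV/(1+V)$. By assumption $\E R^{r-1}<\infty$. Since $R<U<1$, the conditional moments in \eqref{rKV} are finite and $\alpha_r,\alpha_{r+1}\in(0,1)$.

For $t>0$ let $\E_t$ denote expectation under the probability with density proportional to $R^re^{-tV}$. Under it $X$ and $Y$ are independent, the law of $Y$ is proportional to $e^{-ty}\P_Y(dy)$, and $V$ has all moments. Also $\E_tX^{-1}<\infty$, because $R^r/X\le R^{r-1}$. The density is $U^r$ times a function of $V$, so \eqref{rKV} gives
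$$
\E_t(1-U|V)=1-\alpha_{r+1}=:p,\qquad \E_t(U^{-1}-1|V)=\alpha_r^{-1}-1=:q.
$$
Write $m=m(t)=\E_tY$. Taking expectations in \eqref{two} we get
\begin{equation}\label{first}
p\,\E_tV=m\,\E_t(1+X)^{-1},\qquad q\,(1+\E_tV)=m\,\E_tX^{-1}.
\end{equation}
Multiplied by $1+V$ and by $V$, respectively, the identities \eqref{two} become
$$
(1-U)V(1+V)=Y+\frac{Y^2}{1+X},\qquad (U^{-1}-1)V(1+V)=Y+\frac{Y^2}{X}.
$$
Take expectations again and use \eqref{first}:
$$
\E_tV(1+V)=\frac mp+\frac{\E_tY^2}{m}\,\E_tV=\frac mq+\frac{\E_tY^2}{m}\,(1+\E_tV).
$$
Hence $\E_tY^2=(1/p-1/q)\,m^2$, that is,
$$
\Var_tY=\frac{\alpha_{r+1}-\alpha_r}{(1-\alpha_r)(1-\alpha_{r+1})}\;m^2.
$$
As $Y$ is non-degenerate, $\alpha_r<\alpha_{r+1}$. Let $L(t)=\E e^{-tY}$. Then $m=-L'/L$ and $m'=-\Var_tY=-m^2/b$. So $m=b/(c+t)$ and $L(t)\propto(c+t)^{-b}$ for some $c\ge0$. Since $L(0+)=1$, we have $c>0$ and $Y\sim\mathcal G(b,c)$.

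To find the law of $X$, put
$$
\mu(dx)=\left(\tfrac{x}{1+x}\right)^r\P_X(dx),\qquad h(x)=\tfrac{b}{p(1+x)}-b.
$$
With $m=b/(c+t)$, the first equation in \eqref{first} reads
$$
\int xe^{-tx}\mu(dx)=\frac1{c+t}\int h(x)e^{-tx}\mu(dx),\qquad t>0.
$$
The right side is the Laplace transform of the bounded function $e^{-cx}g(x)$, where $g(x)=\int_{(0,x]}h(z)e^{cz}\mu(dz)$. Thus $x\,\mu(dx)=e^{-cx}g(x)\,dx$, and so $g(x)=\int_0^xh(z)g(z)\,dz/z$. It follows that $g$ is continuous, hence continuously differentiable, on $(0,\infty)$. Since $b/p=a+b+r$,
$$
g'(x)=\frac{h(x)}{x}\,g(x)=\left(\frac{a+r}{x}-\frac{a+b+r}{1+x}\right)g(x).
$$
Therefore $g(x)\propto x^{a+r}(1+x)^{-a-b-r}$ and $\P_X(dx)\propto x^{a-1}(1+x)^{-a-b}e^{-cx}dx$. Finiteness of $\P_X$ gives $a>0$.
\end{proof}

\begin{remark}
This is \cite[Th.~3.2]{PW18}, except that the preprint has $\alpha_{r+1}$ in place of $\alpha_{r+1}-\alpha_r$ in the denominators of the parameters. The values above can be checked against the direct property: $U$ is then beta with parameters $a$ and $b$, so $\alpha_s=(a+s-1)/(a+b+s-1)$.
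\end{remark}

\subsection{Independence of $U$ and $V$}

As in \cite{PW18}, the second characterization by independence is a special case.

\begin{corollary}
Let $X$ and $Y$ be independent, positive and non-degenerate. If $U$ and $V$ given by \eqref{KV} are independent, then $X\sim\mathcal K(a,b,c)$ and $Y\sim\mathcal G(b,c)$ for some $a,b,c>0$.
\end{corollary}

\begin{proof}
Apply Th.~\ref{regKV} with $r=1$, $\alpha_1=\E U$ and $\alpha_2=\E U^2/\E U$.
\end{proof}

\end{document}
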